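\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Hamilton's matrix estimate without an upper curvature bound]{Hamilton's matrix estimate for the heat equation without an upper curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamilton's matrix Harnack estimate on closed $n$-manifolds of bounded diameter whose sectional curvature is bounded only from below. If the scalar curvature is bounded in $L^p$ for some $p>n$, the estimate holds pointwise, with the optimal leading constant and with no volume assumption. This fails for $p=n$. With no upper curvature bound of any kind, the estimate holds in an $L^2$ sense on noncollapsed manifolds. There the exponent $2$ is optimal and noncollapsing is necessary. These results improve a theorem of Qin and Zhang.
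\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a connected closed Riemannian manifold of dimension $n\ge2$, and $u$ is a positive solution of
\begin{equation}\label{heat}
\pd_tu=\Delta u\qquad\text{on }M\times(0,\infty).
\end{equation}
A solution on a shorter time interval extends to one of this kind. The first lower bound for the Hessian of $\ln u$ on a general closed manifold is due to Hamilton.

\begin{theorem}[\cite{Ha}]
There are constants $B$ and $C$, controlled by the diameter, the volume, $|\Rm|$ and $|\n\Ric|$, such that every positive solution of total mass one satisfies, for $0<t\le1$,
\[
\n^2\ln u+\frac1{2t}\,g+C\Big(1+\ln\frac{B}{t^{n/2}u}\Big)g\ge0 .
\]
If $\sec\ge0$ and $\n\Ric=0$, one can take $C=0$.
\end{theorem}

For $C=0$ the trace of this inequality is the Li--Yau estimate \cite{LY}. Cao and Ni \cite{CN} found a K\"ahler version, for the complex Hessian, in which $\n\Ric$ plays no role. Li and Zhang \cite{LZ} eliminated the logarithmic term. The dependence on $\n\Ric$ in the Riemannian case was removed by Qin and Zhang.

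\begin{theorem}[\cite{QZ}]\label{thQZ}
If $|\sec|\le K$, $\diam M\le D$ and all unit balls have volume at least $v_0$, then
\begin{equation}\label{matrix}
\n^2\ln u+\frac{\gamma}{t}\,g\ge0
\end{equation}
on $M\times(0,T)$, with $\gamma=\gamma(T,n,K,D,v_0)$.
\end{theorem}

Two consequences of \eqref{matrix} are known under much weaker hypotheses. Its trace needs only a lower Ricci bound and a diameter bound, by Zhang \cite{Z}; see also \cite{SWZ}. Its limit as $t\to0$, for the heat kernel, is the Hessian comparison theorem, which needs only a lower bound on $\sec$. It is therefore natural to ask whether the upper curvature bound and the volume bound belong in Theorem \ref{thQZ}. The related estimates known to us keep an upper bound on $|\Rm|$ or on $|\n\Ric|$. For instance, Zhao and Zhu \cite{ZZ} bound the Hessian from above when $\sec\ge-K$ and $|\n\Ric|$ is bounded. Han and Wang \cite{HW} allow collapse in derivative estimates for heat kernels, by a local lifting that uses a bound on $|\Rm|$.

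To state our results, let $\gamma_u(x,t)$ be the least number $\gamma\ge0$ for which \eqref{matrix} holds at $(x,t)$. It is invariant under parabolic rescaling. Let $m=\vol/\vol(M)$; all Lebesgue and Lorentz norms in the theorems refer to $m$. With $R_+$ the positive part of the scalar curvature, set
\[
N(r)=\sup_{m(E)=r^n}\Big(\frac1{m(E)}\int_ER_+^2\,dm\Big)^{1/2},\qquad 0<r\le1 .
\]
Our first result replaces the upper curvature bound by an integral bound on $R_+$.

\begin{theorem}\label{thA}
Suppose $\sec\ge-K$, $K\ge0$, and $\diam M\le D$. Put
\[
\gamma_0=\tfrac12\sqrt KD\coth(\sqrt KD),\qquad \omega(\rho)=D^2\int_0^\rho\big(K+N(r)\big)\,dr ,
\]
with $\gamma_0=\frac12$ if $K=0$. There is $C=C(n,KD^2)$ such that every positive solution of \eqref{heat} satisfies
\begin{equation}\label{A1}
\n^2\ln u+\frac{\gamma_0+C\omega(\sqrt t/D)}{t}\,g\ge0\qquad\text{for }0<t\le D^2,
\end{equation}
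and $\gamma_u\le C(1+\omega(1))$ for all $t>0$. Moreover,
\begin{equation}\label{A2}
\int_0^\rho N\le\frac{p}{p-n}\|R_+\|_{L^p}\,\rho^{1-n/p}\quad(p>n),\qquad
\int_0^1N\le\frac{\|R_+\|_{L^{n,1}}}{n-2}\quad(n\ge3).
\end{equation}
In particular, for $p>n$, \eqref{matrix} holds for all $t>0$ with $\gamma=\gamma(n,p,K,D,\|R_+\|_{L^p})$.
\end{theorem}

This contains Theorem \ref{thQZ}, with a constant independent of $T$ and $v_0$. Our second result describes what remains of Theorem \ref{thQZ} when the upper curvature bound is deleted and nothing is put in its place.

\begin{theorem}\label{thB}
Suppose $\sec\ge-K$, $\diam M\le D$ and $\vol(M)\ge v_0>0$. There is $C=C(n,K,D,v_0)$ such that every positive solution of \eqref{heat} satisfies
\begin{align}
m\{x:\gamma_u(x,t)>A\}&\le CA^{-2}&&\text{for all }t>0,\ A>0,\label{B1}\\
\frac1T\int_0^T\!\!\int_M\gamma_u^2\,dm\,dt&\le C&&\text{for all }T>0.\label{B2}
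\end{align}
\end{theorem}

Both theorems are sharp, in the following sense.

\begin{theorem}\label{thC}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] There are smooth metrics on the $n$-torus, converging uniformly to a flat metric, with $\sec\ge-o(1)$ and $\|\Rm\|_{L^n}\to0$, and positive solutions with $\sup\gamma_u(\cdot,1)\to\infty$. One even has $\|\Rm\|_{L^{n,q}}\to0$ for every $q>1$.
\item[(b)] There are smooth metrics on the $n$-torus, converging uniformly to a flat metric, with $\sec\ge-o(1)$, and positive solutions with $\|\gamma_u(\cdot,t)\|_{L^q}\to\infty$ for every $q>2$, uniformly in $t\in[\frac12,1]$.
\item[(c)] There are closed $n$-manifolds with $\sec\ge0$ and diameter $1$, times $T\to0$, and positive solutions with $\|\gamma_u(\cdot,t)\|_{L^q}\to\infty$ for every $q>1$, uniformly in $t\in[T/2,T]$.
\item[(d)] Given $K$, $D$ and $\gamma<\gamma_0$, there is a closed $n$-manifold with $\sec\ge-K$ and diameter at most $D$ on which a heat kernel $u$ satisfies $\liminf_{t\to0}\sup\gamma_u(\cdot,t)>\gamma$.
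\end{enumerate}
\end{theorem}

By (a), the pointwise estimate is false under the hypotheses of Theorem \ref{thB}. The range $p>n$ in Theorem \ref{thA} is optimal, and so is $L^{n,1}$ among Lorentz spaces when $n\ge3$. By (b) and (c), neither the exponent nor the volume hypothesis of Theorem \ref{thB} can be improved. By (d), the constant $\gamma_0$ is optimal. We do not know whether $L^{2,1}$ suffices in Theorem \ref{thA} when $n=2$, or whether \eqref{B2} holds without the time average. We make no claim that the remainder in \eqref{A1} has the best order in $t$.

Here is an outline of the proofs. For Theorem \ref{thA} we integrate $\n\Ric$ by parts, as Qin and Zhang do. The integration is against the product of $u$ with a backward heat kernel, a device familiar from semigroup and duality proofs of Li--Yau type estimates \cite{BL,GT,GP}. In place of the vector field that \cite{QZ} builds from harmonic coordinates, we use a nonnegative tensor obtained from the heat kernel of the connection Laplacian. Its Dirichlet energy is at most $\frac12$ on every manifold, so no coordinates and no iteration are needed.

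For Theorem \ref{thB} the available curvature bound is Petrunin's $L^1$ estimate \cite{Pe}, so every error has to be linear in the curvature. We therefore do not use the equation of the Hessian at all. At time $t$ we work on balls of radius comparable to $t$, on which $u$ is comparable to a constant. On most of these balls we replace the first and second derivatives of $u$ by exact solutions of the heat equation. The substitutes satisfy a Riccati inequality and nearly agree on overlaps, which allows us to sum the local inequalities. The construction rests on a commutator identity of the kind used by Ambrosio and Trevisan \cite{AT}.

We use the following notation. We write $f=\ln u$, $H=\n^2f$ and $\Box=\pd_t-\Delta-2\n f\cdot\n$. On tensors, $\Delta$ is the connection Laplacian. The heat semigroup is $P_t$, and $G(x,t;y)$ is its kernel with respect to $m$. Solutions of the heat equation are called caloric. Repeated indices are summed. We rescale so that $D=1$. The positive constants $C,c$ may change from one occurrence to the next. They depend only on $n,K$ in Sections \ref{secA} and \ref{secapp}, and only on $n,K,v_0$ in Section \ref{secB}.

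\section{Proof of Theorem \ref{thA}}\label{secA}

We use the following known estimates, whose derivation is recalled in the appendix. For $0<t\le1$,
\begin{equation}\label{basic}
G\le Ct^{-n/2},\qquad|\n f|\le\frac Ct,\qquad|\pd_tf|\le\frac C{t^2},\qquad\Delta f\ge-\frac Ct .
\end{equation}
For $t\ge1$,
\begin{equation}\label{late}
u(\cdot,t)-\min u(\cdot,t-\tfrac12)\le Ce^{-ct}u(\cdot,t),\qquad|\n f|+|\pd_tf|\le Ce^{-ct}.
\end{equation}
We also use the standard identities (see \cite{Ha})
\begin{equation}\label{ident}
\Box f=-|\n f|^2,\qquad\Box\,\pd_tf=0,\qquad\Box\,\Delta f=-\Box|\n f|^2=2|H|^2+2\Ric(\n f,\n f),
\end{equation}
\begin{equation}\label{eqH}
\begin{aligned}
\Box H_{ij}={}&2H_{ik}H_{kj}+2R_{ikjl}f_kf_l+2R_{ikjl}H_{kl}-R_{ik}H_{kj}-R_{jk}H_{ki}\\
&+(\n_lR_{ij}-\n_iR_{jl}-\n_jR_{il})f_l .
\end{aligned}
\end{equation}

\begin{proof}
There are four steps. In the first three we fix $x\in M$, $0<t\le1$ and a unit vector $e\in T_xM$. Replacing $u$ by $u(\cdot,\cdot+\delta)$ and letting $\delta\to0$ at the end, we may assume that $u$ is smooth and positive up to time $0$. Spatial integrals in this section are taken with respect to $m$.

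\medskip
{\it Step 1. A probability density and a test tensor.}

For $0<s<t$ put
\[
v(y,s)=G(x,t-s;y),\qquad\mu(y,s)=\frac{u(y,s)\,v(y,s)}{u(x,t)},\qquad\sigma=\min\{s,t-s\}.
\]
Then $\int\mu=1$, and $\mu\,dm\to\delta_x$ as $s\to t$. For a smooth function $\phi$ we have $(\pd_s-\Delta)(u\phi)=u\,\Box\phi$, and hence
\begin{equation}\label{dual}
\frac d{ds}\int\phi\,\mu=\int(\Box\phi)\,\mu .
\end{equation}
Applying \eqref{basic} to both $u$ and $v$ gives $\Delta\ln\mu\ge-C/\sigma$. This has two consequences:
\begin{equation}\label{mu}
\int|\n\ln\mu|^2\mu=-\int(\Delta\ln\mu)\,\mu\le\frac C\sigma,\qquad\mu\le C\sigma^{-n/2}.
\end{equation}
For the second, note that $\Delta\mu\ge-(C/\sigma)\mu$. Thus $\tau\mapsto e^{C\tau/\sigma}P_\tau\mu$ is nondecreasing, and $\mu\le e^CP_\sigma\mu\le C\sigma^{-n/2}$. Taking $\phi=|\n f|^2$ in \eqref{dual} and using \eqref{basic} and \eqref{ident}, we also get
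\begin{equation}\label{H2}
\int_{s_0}^t\!\int|H|^2\mu\,ds\le\frac C{s_0^2},\qquad0<s_0<t .
\end{equation}

Next, define a symmetric $2$-tensor $S(\cdot,s)$ by
\[
\int\langle B,S(\cdot,s)\rangle=\big(e^{(t-s)\Delta}B\big)_x(e,e)
\]
for all smooth symmetric $2$-tensors $B$. It is smooth for $s<t$ and solves $(\pd_s+\Delta)S=0$. The tensor heat flow preserves nonnegativity, so $S\ge0$. Taking $B=\phi g$ shows that $\tr S=v$. Therefore
\[
\Phi=S/v\quad\text{satisfies}\quad\Phi\ge0,\quad\tr\Phi=1,\quad|\Phi|\le1 .
\]
A direct computation gives $(\pd_s+\Delta)(|S|^2/v)=2v|\n\Phi|^2$. Multiplying by $u$ and integrating, we find $\frac d{ds}\int|\Phi|^2\mu=2\int|\n\Phi|^2\mu$. Hence
\begin{equation}\label{energy}
\int_0^t\!\int|\n\Phi|^2\mu\,ds\le\frac12 .
\end{equation}

\medskip
{\it Step 2. The mean of $|\n f|^2$.}

This step is needed only for the value of $\gamma_0$. Let $a=\pd_tf(x,t)$. By \eqref{ident} and \eqref{dual},
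\begin{equation}\label{conserved}
a=\int(\Delta f+|\n f|^2)\,\mu\qquad\text{for every }s\in(0,t).
\end{equation}
Since $\Delta f=\Delta\ln\mu-\Delta\ln v$ and $\int(\Delta\ln\mu)\mu\le0$, we have $\int(\Delta f)\mu\le C/(t-s)$. Moreover, for $0<\theta<t$,
\[
\int_\theta^t\!\int|\n f|^2\mu\,ds=\int f(\cdot,\theta)\,\mu(\cdot,\theta)-f(x,t)\le\frac1{4(t-\theta)}+C\ln\frac t\theta .
\]
The last inequality comes from integrating $\pd_sf\ge|\n f|^2-C/s$ along minimizing geodesics ending at $x$, which have length at most $1$. Integrating \eqref{conserved} over $[\theta,t-\theta]$, with $\theta=t^{3/2}/4$, we obtain
\[
(t-2\theta)\,a\le\frac1{4(t-\theta)}+C\ln\frac t\theta,\qquad\text{so}\qquad a\le\frac1{4t^2}+\frac C{t^{3/2}} .
\]
Now \eqref{conserved} and \eqref{basic} give
\begin{equation}\label{speed}
\int|\n f|^2\mu\le\frac1{4t^2}+\frac C{t^{3/2}}+\frac Cs .
\end{equation}

\medskip
{\it Step 3. A Riccati inequality.}

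Let $h(s)=\int\langle H,\Phi\rangle\mu$. This function is bounded, and it tends to $H_{(x,t)}(e,e)$ as $s\to t$. As in \eqref{dual}, $h'=\int\langle\Box H,\Phi\rangle\mu$. We insert \eqref{eqH}. Since $\Phi\ge0$ and $\tr\Phi=1$,
\[
\int H_{ik}H_{kj}\Phi_{ij}\,\mu\ge h^2,\qquad R_{ikjl}f_kf_l\Phi_{ij}\ge-K|\n f|^2 .
\]
In the three terms containing $\n\Ric$ we integrate by parts once. The derivative falls on $\n f$, on $\Phi$ or on $\mu$. The result is
\begin{equation}\label{riccati}
h'\ge2h^2-2K\int|\n f|^2\mu-C\int|\Rm|\,W\mu,\qquad W=|H|+|\n f|\big(|\n\Phi|+|\n\ln\mu|\big).
\end{equation}

Let $J(s)=\sinh(\sqrt Ks/t)/\sinh\sqrt K$, with $J=s/t$ if $K=0$. Then $0\le J\le s/t$, $J(t)=1$, and
\[
\frac12\int_0^t\Big(J'^2+\frac K{t^2}J^2\Big)ds=\frac12J'(t)=\frac{\gamma_0}t .
\]
Multiply \eqref{riccati} by $J^2$, use $2JJ'h+2J^2h^2\ge-\frac12J'^2$ and \eqref{speed}, and integrate. This gives
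\begin{equation}\label{almost}
-H_{(x,t)}(e,e)\le\frac{\gamma_0}t+\frac{CK}{\sqrt t}+\frac Ct\int_0^ts\int|\Rm|\,W\mu\,ds .
\end{equation}

Cover $(0,t)$ by the intervals $[r^2,2r^2]$ and $[t-2r^2,t-r^2]$, where $r^2=2^{-k}t$ and $k\ge2$. Let $I$ be one of them and let $s_I=\min I$. On $I$ we have $\sigma\ge r^2=|I|$ and $s\le2s_I$. By \eqref{basic}, \eqref{mu}, \eqref{H2} and \eqref{energy},
\[
\int_I\!\int W^2\mu\,ds\le Cs_I^{-2}.
\]
The condition $\sec\ge-K$ implies $|\Rm|\le C(n)(K+R_+)$. Since $\mu\le Cr^{-n}$ on $I$ and $\int\mu=1$, the bathtub principle gives $\int|\Rm|^2\mu\le C(K+N(r))^2$. By the Cauchy--Schwarz inequality,
\[
\int_Is\int|\Rm|\,W\mu\,ds\le Cr\big(K+N(r)\big).
\]
As $N$ is nonincreasing, the sum over all $I$ is at most $C\omega(\sqrt t)$. Since also $K\sqrt t\le\omega(\sqrt t)$, \eqref{almost} proves \eqref{A1}.

\medskip
{\it Step 4. Large times, and the bounds \eqref{A2}.}

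Let $t\ge1$. After time $t-\frac12$, the solution $w=u-\min u(\cdot,t-\frac12)$ is positive or identically zero. By \eqref{A1}, at time $t$ we have $\n^2u=\n^2w\ge-C(1+\omega(1))\,w\,g$. Together with \eqref{late} this gives $\gamma_u\le Cte^{-ct}(1+\omega(1))\le C(1+\omega(1))$.

H\"older's inequality gives $N(r)\le r^{-n/p}\|R_+\|_{L^p}$, and the first bound in \eqref{A2} follows. For the second, let $\phi$ be the decreasing rearrangement of $R_+$, so that $\|R_+\|_{L^{n,1}}=\int_0^1\phi(\tau)\tau^{1/n-1}d\tau$. Then
\[
N(r)=r^{-n/2}\Big(\int_0^{r^n}\phi^2\Big)^{1/2}\le\frac12\,r^{-n/2}\int_0^{r^n}\phi(\tau)\,\tau^{-1/2}d\tau .
\]
Indeed, equality holds when $\phi$ is the indicator function of an interval $[0,b]$, and the general case follows from Minkowski's inequality. Integrating in $r$ and using Fubini's theorem finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thB}}\label{secB}

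\begin{proof}
We again use four steps. Integrals with no indicated measure now refer to the Riemannian volume.

\medskip
{\it Step 1. Almost parallel frames.}

Petrunin \cite{Pe} proved that the integral of the scalar curvature over a unit ball is at most $C(n)$ when $\sec\ge-1$. Since $|\Rm|\le C(n)(K+R_+)$, it follows that
\begin{equation}\label{pet}
\int_M|\Rm|\le C .
\end{equation}
We claim that for $0<r\le c$ there is a set $\Sigma_r$, whose $r$-neighborhood has volume at most $Cr^2$, with the following property. If $x\notin\Sigma_r$, then $B(x,r)$ carries a smooth orthonormal frame $\xi=(\xi_1,\dots,\xi_n)$ with
\begin{equation}\label{frame}
\int_{B(x,r)}|\n\xi|\le Cr\int_{B(x,4r)}|\Rm| .
\end{equation}

Let $\eta=\eta(n)>0$ be small. To prove the claim we may dilate the metric by a fixed factor, so that $\sec\ge-\eta$. Unit balls have volume at least $c$, by the Bishop--Gromov inequality. Given $\delta>0$, put $\rho=r/\eta$. Let $\Sigma_r$ consist of those $x$ for which no ball $B(x,s)$, $\rho\le s<1$, is $\delta s$-close in the Gromov--Hausdorff sense to the $s$-ball about a vertex of a cone $\R^{n-1}\times C(Z)$. Cheeger, Jiang and Naber \cite[Theorem 1.7]{CJN} proved that the $\rho$-neighborhood of this set has volume at most $C_\delta\rho^2$. The only cone of this form that is a tangent cone of a noncollapsed limit space is $\R^n$ \cite{CC2}. By compactness we can thus fix $\delta=\delta(n,K,v_0)$ so that each $x\notin\Sigma_r$ is the center of a ball $B(x,s)$, $\rho\le s<1$, that is $\eta s$-close to a Euclidean ball.

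Such a point has an $n$-strainer of length $s/2$ whose error tends to zero with $\eta$. By \cite[Theorem 9.4]{BGP}, the corresponding $n$ distance functions map $B(x,10r)$ homeomorphically onto an open subset of $\R^n$, with a bi-Lipschitz constant that tends to $1$ as $\eta\to0$. On sufficiently small balls such a map is uniformly close to an isometry, relative to the radius. Mollifying at such a scale therefore turns it into a diffeomorphism with almost isometric differential. We obtain a smooth $2$-bi-Lipschitz chart that identifies a Euclidean ball $\mathcal B$ of radius $2r$ with a domain between $B(x,r)$ and $B(x,4r)$.

For $z\in\mathcal B$, let $\xi^z$ be obtained from an orthonormal basis at $z$ by parallel transport along the straight rays of the chart. The usual formula for a connection in the radial gauge gives
\[
|\n\xi^z|(y)\le Cr\int_0^1|\Rm|\big(\theta y+(1-\theta)z\big)\,d\theta .
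\]
One of $\theta$ and $1-\theta$ is at least $\frac12$. So, for each $\theta$, the integral of $|\Rm|(\theta y+(1-\theta)z)$ over $\mathcal B\times\mathcal B$ is at most $2^n|\mathcal B|\int_{\mathcal B}|\Rm|\,dy$. Hence \eqref{frame} holds for some $z$.

\medskip
{\it Step 2. Caloric substitutes for the derivatives of $u$.}

Fix $0<\ell\le\ell_0$, where $\ell_0=\ell_0(n,K,v_0)$ is small. Replace $g$ by $\ell^{-2}g$ and $t$ by $\ell^{-2}t$, and let $V$ be the new volume of $M$. Now $\Ric\ge-C\ell^2$, and unit balls have volume between $c$ and $C$. By \eqref{basic},
\begin{equation}\label{scaled}
|\n f|+|\pd_tf|\le C,\qquad\Delta f\ge-C\ell\qquad\text{for }1/\ell\le t\le7/\ell .
\end{equation}

Let $\alpha=(x_\alpha,t_\alpha)$ run over the pairs consisting of a point of a fixed maximal $1$-separated set and an integer within distance $3$ of $[2/\ell,6/\ell]$. Write
\[
B_r^\alpha=B(x_\alpha,r),\qquad Q_r^\alpha=B^\alpha_r\times(t_\alpha-r,t_\alpha+r).
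\]
We omit $\alpha$ when it is fixed. The cutoff functions of \cite{CC1} give a partition of unity $\{\chi_\alpha\}$ near $M\times[2/\ell,6/\ell]$, with $\chi_\alpha$ supported in $Q_2^\alpha$ and $|\pd_t\chi_\alpha|+|\n\chi_\alpha|+|\Delta\chi_\alpha|\le C$.

Apply Step 1 with $r=20\ell$. Call $\alpha$ \emph{good} if $x_\alpha\notin\Sigma_r$ and the resulting frame $\xi^\alpha$ satisfies
\[
\e_\alpha:=\ell^2+\int_{B^\alpha_{20}}|\n\xi^\alpha|\le1 .
\]
Otherwise call $\alpha$ \emph{bad} and put $\e_\alpha=1$. By \eqref{pet}, \eqref{frame}, the volume bound for $\Sigma_r$ and bounded overlap,
\begin{equation}\label{sum}
\sum_{\alpha:\,|t_\alpha-t|<2}\e_\alpha\le C\ell^2V\qquad\text{for every }t .
\end{equation}

We will use the interior estimates
\begin{equation}\label{interior}
\sup_{Q_{r-1/4}}\big(|\pd_t^kw|+|\n\pd_t^kw|\big)\le C\|w\|_{L^1(Q_r)},\qquad k=0,1,2,\quad1\le r\le20,
\end{equation}
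for caloric functions $w$ on $Q_r$. They require only the lower Ricci bound and the volume bounds. Indeed, they follow from the energy inequalities and the parabolic mean value inequality \cite{Li}, because $|w|$ and $e^{-Ct}|\n w|^2$ are subsolutions and $\pd_tw$ is caloric.

Fix a good $\alpha$ and write $\e=\e_\alpha$. Let $\zeta$ be one of the fields $\xi_i$, and let $w$ be caloric on $Q_r$, $r\in\{19,20\}$, with $|w|\le C$. We claim that there is a caloric function $w_\zeta$ on $Q_{r-1}$, depending linearly on $w$, such that $|w_\zeta|\le C$ and, at every time,
\begin{equation}\label{replace}
\int_{B_{r-1}}\big(|w_\zeta-\zeta w|+|\pd_t(w_\zeta-\zeta w)|\big)\le C\e .
\end{equation}
Taking the divergence of $\n(\zeta w)=[\zeta,\n w]+(\mathcal L_\zeta g)(\n w)$ gives
\[
(\pd_t-\Delta)(\zeta w)=\diver X+Y,\qquad X=(\diver\zeta)\n w-(\mathcal L_\zeta g)(\n w),\quad Y=-(\diver\zeta)\,\pd_tw .
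\]
By \eqref{interior}, $X$, $Y$ and their time derivatives are bounded by $C|\n\zeta|$ on $Q_{r-1/4}$. Choose a smooth cutoff $\psi$ supported in $Q_{r-1/4}$, equal to $1$ on $Q_{r-1/2}$, with $|\pd_t\psi|\le C$. Put
\[
\tilde w(t)=\int_0^\infty P_\tau\big[\diver(\psi X)+\psi Y\big](t-\tau)\,d\tau .
\]
The lower Ricci bound gives $\|\n P_\tau\|_{L^\infty\to L^\infty}\le C\tau^{-1/2}$ for $\tau\le40$. By duality, $\|P_\tau\diver\|_{L^1\to L^1}\le C\tau^{-1/2}$. Hence $\int_M(|\tilde w|+|\pd_t\tilde w|)\le C\e$ for $|t-t_\alpha|<r$. The function $w_\zeta=\zeta w-\tilde w$ is caloric on $Q_{r-1/2}$ and bounded there in $L^1$. By \eqref{interior} it is bounded on $Q_{r-1}$. This proves the claim.

Normalize $u(x_\alpha,t_\alpha)=1$. Then $c\le u\le C$ on $Q_{20}$, by \eqref{scaled}. On $Q_{18}$ define
\[
w_i=u_{\xi_i},\qquad w_{ij}=(w_i)_{\xi_j},\qquad F_i=\frac{w_i}u,\qquad F_{ij}=\frac{w_{ij}+w_{ji}}{2u}-F_iF_j .
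\]
The symmetric matrix $F=F^\alpha=(F_{ij})$ is bounded, and it does not depend on the normalization of $u$. Since $\Box(w/u)=0$ for every caloric $w$, we have the exact equation
\begin{equation}\label{exact}
\Box F_{ij}=2\langle\n F_i,\n F_j\rangle .
\end{equation}
Let $\lambda_\alpha$ be the positive part of the largest eigenvalue of $-F^\alpha$, and let $E_\alpha^2=\sum_{i,j}(\xi_jF_i-F_{ij})^2$. For bad $\alpha$ put $\lambda_\alpha=E_\alpha=0$. Finally let $\lambda=\gamma_u/t$, which is the positive part of the largest eigenvalue of $-H$.

\medskip
{\it Step 3. Two comparison estimates.}

We show that, for all $\alpha,\beta$ and at every time,
\begin{gather}
\int\chi_\alpha\big(|\lambda-\lambda_\alpha|^2+E_\alpha^2\big)\le C\e_\alpha,\label{comp1}\\
|\lambda_\alpha-\lambda_\beta|\le C(\e_\alpha+\e_\beta)\quad\text{on }Q_2^\alpha\cap Q_2^\beta .\label{comp2}
\end{gather}

Let $\alpha$ be good and $|t-t_\alpha|<2$. By \eqref{interior}, the functions $u,w_i,w_{ij}$, their time derivatives, and the gradients of all of these are bounded on $Q_{17}$. Take a cutoff $\chi$ supported in $B_3$, equal to $1$ on $B_2$, with $|\n\chi|+|\Delta\chi|\le C$. Put $U_{ij}=\n^2u(\xi_i,\xi_j)$, and write $\simeq$ for equality up to an error of size $C\e$. Bochner's formula and \eqref{replace} give
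\begin{equation}\label{boch}
\begin{aligned}
\int\chi\,U_{ij}U_{ij}&\le\frac12\int\big(|\n u|^2\Delta\chi-\chi\,\pd_t|\n u|^2\big)+C\ell^2\\
&\simeq\frac12\int\big(w_iw_i\,\Delta\chi-\chi\,\pd_t(w_iw_i)\big)=\int\chi\sum_i|\n w_i|^2\simeq\int\chi\,w_{ij}w_{ij}.
\end{aligned}
\end{equation}
Since $U_{ij}=\xi_j\xi_iu-(\n_{\xi_j}\xi_i)u$, we also have
\[
\int\chi\,w_{ij}(U_{ij}-w_{ij})\simeq\int\chi\,w_{ij}\,\xi_j(\xi_iu-w_i)=-\int(\xi_iu-w_i)\diver(\chi w_{ij}\xi_j)\simeq0 .
\]
In the last step, the divergence is at most $C(1+|\n\xi|)$ in absolute value, while $\xi_iu-w_i$ is bounded and has $L^1$ norm at most $C\e$. Expanding the square, we conclude that
\[
\int\chi\sum_{i,j}(U_{ij}-w_{ij})^2\le C\e .
\]
As $U$ is symmetric, the same bound holds with $w_{ji}$ in place of $w_{ij}$. The bounded functions $\xi_iu-w_i$ and $\xi_jw_i-w_{ij}$ also have squared $L^2(B_3)$ norms at most $C\e$. Now \eqref{comp1} follows from
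\[
H(\xi_i,\xi_j)=\frac{U_{ij}}u-\frac{\xi_iu\;\xi_ju}{u^2},\qquad\xi_jF_i=\frac{\xi_jw_i}u-\frac{w_i\,\xi_ju}{u^2},
\]
because the largest eigenvalue is a Lipschitz function of a symmetric matrix. For bad $\alpha$, the first line of \eqref{boch}, which needs no frame, gives $\int_{B_2}|H|^2\le C$. This is \eqref{comp1} in that case.

Since $0\le\lambda_\alpha\le C$ for all $\alpha$, \eqref{comp2} is trivial if either index is bad. Let both be good, with $Q_2^\alpha\cap Q_2^\beta\ne\emptyset$, and put $\e=\e_\alpha+\e_\beta$. Then $Q^\alpha_{10}\subset Q^\beta_{14}$. The gradient of the orthogonal matrix $(\langle\xi_i^\beta,\xi_j^\alpha\rangle)$ has $L^1(B^\alpha_{10})$ norm at most $C\e$. By Buser's $L^1$ Poincar\'e inequality \cite{Bu}, there is a constant orthogonal matrix $O$ with
\[
\int_{B^\alpha_{10}}|\xi_i^\beta-O_{ik}\xi_k^\alpha|\le C\e .
\]
By \eqref{replace}, the caloric function $w_i^\beta-O_{ik}w_k^\alpha$ has $L^1(Q^\alpha_{10})$ norm at most $C\e$. By \eqref{interior}, this function and its gradient are bounded by $C\e$ on $Q^\alpha_9$. It follows that $\xi_j^\beta w_i^\beta-O_{ik}O_{jl}\,\xi_l^\alpha w_k^\alpha$ has $L^1(Q_9^\alpha)$ norm at most $C\e$. By \eqref{replace} again, so does the caloric function $w_{ij}^\beta-O_{ik}O_{jl}w_{kl}^\alpha$, which is therefore bounded by $C\e$ on $Q^\alpha_8$. Thus $|F^\beta-OF^\alpha O^T|\le C\e$ there, and \eqref{comp2} follows.

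\medskip
{\it Step 4. Summing the local Riccati inequalities.}

Let $\alpha$ be good, let $b\in\R^n$ be a constant unit vector, and put $q=-F_{ij}b_ib_j$. By \eqref{exact},
\[
\Box q=-2\sum_j(b_i\,\xi_jF_i)^2\le-\sum_j(b_iF_{ij})^2+2E_\alpha^2\le-q^2+2E_\alpha^2 .
\]
Fix $t_0\in[2/\ell,6/\ell)$. For $t>t_0$ put $\kappa=(t-t_0)^{-1}$ and $z_\alpha=(\lambda_\alpha-\kappa)_+$. Where $q>\kappa$ we have
\[
\Box(q-\kappa)\le\kappa^2-q^2+2E_\alpha^2\le-(q-\kappa)^2+2E_\alpha^2 .
\]
Apply Kato's inequality to the maximum of $0$ and finitely many of the functions $q-\kappa$, and pass to the limit. This yields
\[
\Box z_\alpha\le-z_\alpha^2+2E_\alpha^2
\]
in the sense of distributions. The inequality holds trivially for bad $\alpha$.

Set $Z(t)=\sum_\alpha\int\chi_\alpha z_\alpha$. This is a Lipschitz function of $t$, and it vanishes for $t$ near $t_0$. For almost every $t\in(t_0,6/\ell)$,
\begin{align*}
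Z'+\sum_\alpha\int\chi_\alpha z_\alpha^2\le{}&\sum_\alpha\int z_\alpha\big(\pd_t\chi_\alpha+\Delta\chi_\alpha-2\n f\cdot\n\chi_\alpha\big)\\
&-2\sum_\alpha\int\chi_\alpha z_\alpha\Delta f+2\sum_\alpha\int\chi_\alpha E_\alpha^2 .
\end{align*}
In the first sum on the right, the coefficients of the $z_\alpha$ are bounded and add up to zero at each point. So only the differences $z_\alpha-z_\beta$ matter. By \eqref{comp2} and \eqref{sum}, this sum is at most $C\ell^2V$. The second term is at most $C\ell Z$, by \eqref{scaled}. The third is at most $C\ell^2V$, by \eqref{comp1} and \eqref{sum}. As $t-t_0\le4/\ell$, Gronwall's inequality gives
\begin{equation}\label{key}
Z(t)+\int_{t_0}^t\sum_\alpha\int\chi_\alpha z_\alpha^2\le C\ell^2V\,(t-t_0).
\end{equation}
On the other hand, by \eqref{comp1} and \eqref{sum},
\begin{equation}\label{split}
\lambda\le\kappa+\sum_\alpha\chi_\alpha z_\alpha+\mathcal E,\qquad\text{where}\quad\mathcal E=\sum_\alpha\chi_\alpha|\lambda-\lambda_\alpha|,\quad\int\mathcal E^2\le C\ell^2V .
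\end{equation}

Let $t\in[3/\ell,6/\ell]$ and $A\ge18$. Put $\theta=A/t\ge3\ell$ and $t_0=t-3/\theta$, so that $\kappa(t)=\theta/3$. By \eqref{key}, \eqref{split} and Chebyshev's inequality,
\[
\vol\{\gamma_u(\cdot,t)>A\}\le\frac{3Z(t)}\theta+\frac9{\theta^2}\int\mathcal E^2\le\frac{C\ell^2V}{\theta^2}\le\frac{CV}{A^2}.
\]
For $A<18$ the bound $CV/A^2$ is trivial. Taking instead $t_0=2/\ell$, we have $\kappa\le\ell$ on $[3/\ell,6/\ell]$. Then \eqref{key} and \eqref{split} give $\int_{3/\ell}^{6/\ell}\int\lambda^2\le C\ell V$.

We return to the original scale. We have shown that \eqref{B1} holds for $3\ell\le t\le6\ell$, and that
\[
\int_{3\ell}^{6\ell}\!\!\int_M\gamma_u^2\,dm\,dt\le C\ell .
\]
As $\ell\le\ell_0$ is arbitrary, \eqref{B1} holds for $t\le6\ell_0$. Summing over dyadic intervals gives \eqref{B2} for $T\le6\ell_0$. For $t\ge6\ell_0$, the integrated Bochner formula, \eqref{basic} and \eqref{late} give
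\[
\int_M\gamma_u^2\,dm\le t^2\int_M\big((\Delta f)^2+(n-1)K|\n f|^2\big)dm\le Ct^2e^{-ct}\le C .
\]
This covers the remaining times in both \eqref{B1} and \eqref{B2}.
\end{proof}

\section{Proof of Theorem \ref{thC}}

\begin{proof}
In (b), (c) and (d) it suffices to treat $n=2$ and then take products with a flat torus of suitable size. For $g=e^{2\varphi}g_0$ we have
\begin{equation}\label{conf}
\n_g^2u=\n_0^2u-d\varphi\otimes du-du\otimes d\varphi+\langle d\varphi,du\rangle_0\,g_0 .
\end{equation}
When $n=2$, the last three terms form a tensor with eigenvalues $\pm|d\varphi|_0|du|_0$. Since $\n^2\ln u\le\n^2u/u$, it is enough to produce negative eigenvalues of $\n^2u$.

\medskip
{\it Step 1. Conformal metrics on the torus.}

Let $g_0$ be the flat metric on $\R^n/2\pi\mathbb Z^n$, and let $\varphi=-\e\chi h_\delta$. Here $\chi$ is a fixed cutoff equal to $1$ on $\{|y|\le1\}$ and supported in $\{|y|<2\}$, and $h_\delta$ is a radial mollification of a function $h$ at scale $\delta\to0$. We use three choices:
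\[
\begin{array}{lll}
\text{(a), }n\ge3:&h=|y|+\eta\,y_1y_2y_3|y|^{-2},&\e=\ln|\ln\delta|\,/\,|\ln\delta|;\\[2pt]
\text{(a), }n=2:&h=2|y|+y_1\ln|y|,&\e=\ln|\ln\delta|\,/\,|\ln\delta|;\\[2pt]
\text{(b), }n=2:&h=\ln|y|,&\e=|\ln\delta|^{-2}.
\end{array}
\]
The first function is convex for a small fixed $\eta>0$. Indeed, its Hessian annihilates the radial direction and is $|y|^{-1}(I+O(\eta))$ on the orthogonal complement. The other two functions are subharmonic; for the second, $\Delta h=2|y|^{-1}+2y_1|y|^{-2}$. In all cases $\varphi\to0$ and $(n-2)|d\varphi|\to0$ uniformly. For $g_0$-orthonormal vectors $e_1,e_2$,
\[
e^{2\varphi}\sec(e_1,e_2)=-\varphi_{11}-\varphi_{22}+\varphi_1^2+\varphi_2^2-|d\varphi|_0^2 .
\]
Hence $\sec\ge-C\e$. In the two cases (a) we also have $|\Rm|\le C\e/(|y|+\delta)$. Therefore $\|\Rm\|_{L^{n,q}}\le C\e|\ln\delta|^{1/q}\to0$ for $q>1$, whereas $\e|\ln\delta|\to\infty$.

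Let $u$ solve the heat equation of $g$ with initial value $2+\sin y_1$. Then $1\le u\le3$ and
\begin{equation}\label{poisson}
\Delta_0u=e^{2\varphi}\pd_tu-(n-2)\langle d\varphi,du\rangle_0 .
\end{equation}
By the maximum principle, $\pd_tu$ is uniformly bounded, and $u\to2+e^{-t}\sin y_1$ uniformly for $t\le1$. By \eqref{poisson}, $u(\cdot,t)$ is bounded in $W^{2,p}(g_0)$ for each $p<\infty$, so the convergence holds in $C^{1,1/2}$. Also $\pd_tu(\cdot,1)$ is uniformly Lipschitz, because $\pd_tu$ is a bounded caloric function and the Ricci curvature is uniformly bounded below.

\medskip
{\it Step 2. Proof of {\rm(a)} and {\rm(b)}.}

In case (b), $|du|\ge c$ on $\{|y|\le1\}$ for $t\in[\frac12,1]$. By \eqref{conf}, $\gamma_u\ge c|d\varphi|-C|\n_0^2u|$ there. Since $|d\varphi|=\e/|y|$ for $\delta<|y|<1$, its $L^q$ norm on this set is at least $c\e\delta^{2/q-1}$. This tends to infinity for $q>2$, which proves (b).

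In case (a) with $n=2$, $\varphi$ is bounded in $C^{1/2}$. By \eqref{poisson} and Schauder estimates, $\n_0^2u(\cdot,1)$ is bounded. But $|\pd_1\varphi(0)|=\e(|\ln\delta|+O(1))\to\infty$ and $|du(0,1)|\to e^{-1}$. So $\gamma_u(0,1)\to\infty$, by \eqref{conf}.

Now let $n\ge3$ and $t=1$. Green's representation formula gives, with $c_n\ne0$,
\[
\pd_2\pd_3u(0)=c_n\,\mathrm{p.v.}\!\int_{|y|<1}\frac{y_2y_3}{|y|^{n+2}}\,\Delta_0u\,dy+O(1).
\]
Insert \eqref{poisson}. The term $e^{2\varphi}\pd_tu$ is uniformly Lipschitz and contributes $O(1)$. In the other term, $(n-2)\e\,\n h_\delta\cdot\n u$, replacing $\n u$ by $\n u(0)$ costs $O(1)$. We have $|\n^2h_\delta|\le C/\delta$, and $|\n h_\delta-\n h|\le C\delta/|y|$ for $|y|\ge\delta$. Since $\n h$ is homogeneous of degree zero,
\[
\pd_2\pd_3u(0)=c_n(n-2)\,\e|\ln\delta|\int_{S^{n-1}}y_2y_3\,\n h\cdot\n u(0)+O(1).
\]
By parity, the last integral equals
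\[
\eta\,\pd_1u(0)\int_{S^{n-1}}y_2^2y_3^2(1-2y_1^2)=\eta\,\pd_1u(0)\,\frac{|S^{n-1}|}{n(n+4)},
\]
and $\pd_1u(0)\to e^{-1}$. Thus the norm of $\n_g^2u(0)$ tends to infinity, while its trace $\pd_tu(0)$ stays bounded. Its least eigenvalue tends to $-\infty$, and (a) follows.

\medskip
{\it Step 3. Proof of {\rm(c)}.}

Let $g_0$ be a rotationally symmetric metric of nonnegative curvature on the plane, made of a compact cap and a flat half-cylinder. Let $r$ be the distance to the cap. The radial solution of $\Delta_0w_0=w_0$ with value $1$ at the pole satisfies $1\le w_0\le Ce^r$, and $dw_0\ne0$ away from the pole. Choose a closed isothermal disk in the interior of the cap that misses the pole and on which the curvature is positive. Transplant to it the function $\varphi$ of case (b). For small $\delta$, the metric $g=e^{2\varphi}g_0$ has nonnegative curvature. The function
\[
w=w_0+(1-\Delta_g)^{-1}\big[(e^{-2\varphi}-1)w_0\big]
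\]
solves $\Delta_gw=w$, and $w-w_0\to0$ uniformly as $\delta\to0$. As in Step 1, $w$ is bounded in $W^{2,p}_{\rm loc}(g_0)$ and converges locally in $C^1$. The argument for (b) shows that, for small $\delta$, the tensor $\n_g^2\ln w$ has an eigenvalue below $-1$ on some nonempty open subset $\Omega$ of the disk. Fix such a $\delta$.

Let $M_L$ be the double of $\{r\le3L\}$. Let $u$ be the solution on $M_L$ whose initial value is the even extension of $w$. Then $0<u\le Ce^{3L}$. Since $e^{4t}\cosh2r$ is a weak supersolution, the maximum principle on $\{r\le3L\}$ gives
\[
|u-e^tw|\le Ce^{4t-3L}\cosh2r .
\]
By interior estimates, $e^{-t}u\to w$ in $C^2(\Omega)$ as $L\to\infty$, uniformly for $L/4\le t\le L/2$. At these times $\gamma_u\ge L/8$ on $\Omega$, while $m(\Omega)\ge c/L$. Hence $\|\gamma_u(\cdot,t)\|_{L^q}\ge cL^{1-1/q}$. Rescaling $M_L$ to diameter $1$ proves (c).

\medskip
{\it Step 4. Proof of {\rm(d)}.}

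Fix $d_0<D$. Consider $dr^2+\psi(r)^2d\theta^2$, with $\psi=\e\cosh(\sqrt Kr)$ on $[0,d_0]$. Extend $\psi$ so that $\psi''\le K\psi$ and the surface closes up smoothly at both ends within distance $o(1)$ as $\e\to0$. Then $\sec\ge-K$, and the diameter is less than $D$ for small $\e$. Let $x_0$ and $x_1$ be the points $r=0$ and $r=d_0$ on one meridian. The meridian minimizes from pole to pole, so $d^2(x_0,\cdot)$ is smooth near $x_1$. Its Hessian at $x_1$ has the eigenvalue $2\sqrt Kd_0\coth(\sqrt Kd_0)$.

Let $u=G(\cdot,t;x_0)$. By Varadhan's formula \cite{Va}, $-4t\ln u\to d^2(x_0,\cdot)$ uniformly. If $\sup\gamma_u(\cdot,t)\le\gamma'$ along a sequence $t\to0$, it follows that $\n^2d^2(x_0,\cdot)\le4\gamma'g$ in the sense of distributions. So $\gamma'\ge\frac12\sqrt Kd_0\coth(\sqrt Kd_0)$, which exceeds $\gamma$ when $d_0$ is close to $D$.
\end{proof}

\begin{remark}
The exponent $1$ in (c) is the exact threshold for time-averaged estimates without a volume bound. Let $D=1$, $T\le\frac12$, $b\ge1/T$ and $\phi=\min\{\Delta f,b\}$. On $[T,2T]$, \eqref{basic} and \eqref{ident} give
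\[
|\phi|\le Cb,\qquad\int_M|\Delta f|\,dm\le\frac CT,\qquad\Box\phi\ge2|H|^2\,\mathbf 1_{\{\Delta f<b\}}-\frac C{T^2}.
\]
Integrating the last inequality gives $\int_T^{2T}\int_{\{\Delta f<b\}}|H|^2\,dm\,dt\le Cb$. By Chebyshev's inequality with $b=A/2T$, we get $\frac1T\int_T^{2T}m\{\gamma_u>A\}\,dt\le C(n,K)/A$ for $A\ge2$.
\end{remark}

\section{Appendix}\label{secapp}

We recall why \eqref{basic} and \eqref{late} hold with constants depending only on $n$ and $K$. The arguments are those of \cite{Ha,Z,SWZ}. They use only $\Ric\ge-(n-1)K$ and $\diam M\le1$.

The Gaussian bounds of Li and Yau (see \cite{LY,Li}) and the Bishop--Gromov inequality $m(B(x,\sqrt t))\ge ct^{n/2}$ give
\[
e^{-C/t}\le G(x,t;y)\le Ct^{-n/2},\qquad0<t\le1 .
\]
Normalize $\int u\,dm=1$. Then $e^{-C/t}\le u\le e^{C/t}$ on $M\times[t/2,t]$. Hamilton \cite[Theorem 1.1 and Lemma 4.1]{Ha} proved that a solution with $0<u\le A$ on a time interval of length $\tau\le1$ satisfies, at the end of that interval,
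\[
\tau|\n f|^2\le C\ln\frac Au,\qquad\tau\,\pd_tf\le C\Big(1+\ln\frac Au\Big).
\]
The constants depend only on $n$ and the lower Ricci bound. Applied on $[t/2,t]$, these inequalities give $|\n f|\le C/t$ and $\pd_tf\le C/t^2$. By \eqref{ident}, $\Box\Delta f\ge\frac2n(\Delta f)^2-C/t^2$. After a small shift in time we may apply the maximum principle to $-t\Delta f$, and we obtain $\Delta f\ge-C/t$. As $\pd_tf\ge\Delta f$, this proves \eqref{basic}.

Finally, $c\le G(\cdot,\frac12;\cdot)\le C$. Thus $c\le u\le C$ for $t\ge\frac12$, and the oscillation of $u$ contracts by the factor $1-c$ over each time interval of length $\frac12$. This is the first part of \eqref{late}. The second follows by applying \eqref{basic} to $u-\min u(\cdot,t-\frac12)$.

\begin{thebibliography}{99}

\bibitem{AT} L. Ambrosio and D. Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014), 1179--1234.

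\bibitem{BL} D. Bakry and M. Ledoux, \emph{A logarithmic Sobolev form of the Li--Yau parabolic inequality}, Rev. Mat. Iberoam. 22 (2006), 683--702.

\bibitem{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A.\,D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992), no. 2, 1--58.

\bibitem{Bu} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 213--230.

\bibitem{CN} H.-D. Cao and L. Ni, \emph{Matrix Li--Yau--Hamilton estimates for the heat equation on K\"ahler manifolds}, Math. Ann. 331 (2005), 795--807.

\bibitem{CC1} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. (2) 144 (1996), 189--237.

\bibitem{CC2} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997), 406--480.

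\bibitem{CJN} J. Cheeger, W. Jiang and A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. (2) 193 (2021), 407--538; arXiv:1805.07988.

\bibitem{GP} A. Goffi and F. Pediconi, \emph{Regularizing estimates for positive solutions of the heat equation under geometric flows}, arXiv:2608.16743.

\bibitem{GT} A. Goffi and G. Tralli, \emph{Global geometric estimates for the heat equation via duality methods}, arXiv:2409.15456.

\bibitem{Ha} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. 1 (1993), 113--126.

\bibitem{HW} Y. Han and B. Wang, \emph{The covariant Riesz transforms on Riemannian manifolds}, arXiv:2603.22963.

\bibitem{Li} P. Li, \emph{Geometric Analysis}, Cambridge University Press, 2012.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

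\bibitem{LZ} X. Li and Q. S. Zhang, \emph{Matrix Li--Yau--Hamilton estimates under Ricci flow and parabolic frequency}, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem{Pe} A. Petrunin, \emph{An upper bound for the curvature integral}, St. Petersburg Math. J. 20 (2009), 255--265.

\bibitem{QZ} L. Qin and Q. S. Zhang, \emph{An improved Hamilton matrix estimates for the heat equation}, arXiv:2409.10379.

\bibitem{SWZ} X. Song, L. Wu and M. Zhu, \emph{A direct approach to sharp Li--Yau estimates on closed manifolds with negative Ricci lower bound}, arXiv:2307.03879.

\bibitem{Va} S. R. S. Varadhan, \emph{On the behavior of the fundamental solution of the heat equation with variable coefficients}, Comm. Pure Appl. Math. 20 (1967), 431--455.

\bibitem{Z} Q. S. Zhang, \emph{A sharp Li--Yau gradient bound on compact manifolds}, arXiv:2110.08933.

\bibitem{ZZ} W. Zhao and A. Zhu, \emph{Upper bounds for Hessian matrices of positive solutions to heat equations on K\"ahler manifolds}, arXiv:2607.09034.

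\end{thebibliography}
\end{document}
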